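# Precoding with distributed CSIT: a sharp deterministic equivalent for any number of transmitters, and the optimal linear precoder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, de Kerret, Gesbert and Gresset found a deterministic equivalent for the SINR of regularized zero-forcing (RZF) when a fixed number of cooperating transmitters hold different noisy estimates of the channel. We prove this equivalent with the optimal error $M^{-1/2}$, where $M$ is the total number of antennas, uniformly in the number of transmitters. For Gaussian fading we then remove the restriction to RZF: a new fixed-point equation gives the Pareto-optimal SINRs over all distributed linear precoders, with error $O(1/M)$. In particular, optimally tuned RZF is strictly suboptimal in the large-system limit.

## 1. Model and previous results

The $M$ antennas are partitioned arbitrarily among $n\le M$ transmitters, which serve $K$ users. Let $\Pi_j$ be the coordinate projection onto the antennas of transmitter $j$, and let $j(a)$ be the owner of antenna $a$. Put $\tau=M^{-1}\operatorname{tr}$. We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_p$ for the Euclidean, operator, Frobenius and $L^p$ norms. Constants $C,c>0$ depend only on a fixed $\kappa\ge1$.

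The channel of user $k$ is $x_k^0\in\mathbb C^M$, and transmitter $j$ holds the estimate $x_k^j$. We assume
$$x_k^j=M^{-1/2}L_k^j\xi_k,\qquad L_k^iL_k^{j*}=r_k^{ij}\Theta_k\qquad(0\le i,j\le n).\tag{1}$$
Here the $L_k^j$ are deterministic, $(r_k^{ij})$ is a real correlation matrix, $\|\Theta_k\|\le\kappa$, and $K\le\kappa M$. All entries of the vectors $\xi_k$ are independent, with mean $0$, variance $1$ and eighth moment at most $\kappa$. Put $\gamma_k^j=r_k^{0j}$ and $X_j=[x_1^j,\dots,x_K^j]$.

After division by $\sqrt M$, the model of [1] has $\gamma_k^j=(1-(\sigma_k^{(j)})^2)^{1/2}$ and $r_k^{ij}=\gamma_k^i\gamma_k^j+\rho_k^{(i,j)}\sigma_k^{(i)}\sigma_k^{(j)}$. That paper specifies the linear structure for each pair of transmitters; (1) specifies it jointly.

A precoder $T=[t_1,\dots,t_K]$, or one of its columns, is *distributed* if its $j$th block of rows is a measurable function of $X_j$ for every $j$. The power of $T$ is $\mathbb E\tau(TT^*)$. The instantaneous and hardening SINRs are
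$$\mathrm{SINR}_k=\frac{|x_k^{0*}t_k|^2}{1+|x_k^{0*}T|^2-|x_k^{0*}t_k|^2},\qquad \mathrm{HSINR}_k=\frac{|\mathbb Ex_k^{0*}t_k|^2}{1+\mathbb E|x_k^{0*}T|^2-|\mathbb Ex_k^{0*}t_k|^2}.$$
The standard hardening bound is $\mathbb E\log(1+\mathrm{SINR}_k)\ge\log(1+\mathrm{HSINR}_k)$.

Distributed RZF is
$$T=\sum_j\mu_j\sqrt{P/\Psi_j}\;\Pi_jW_j,\qquad W_j=Q_jX_j,\qquad Q_j=(X_jX_j^*+\alpha_jI)^{-1},\tag{2}$$
where $V_{ij}=W_iW_j^*$ and $\Psi_j=\tau(V_{jj})$. A block with $\Psi_j=0$ is set to zero.

**Previous results.** Wagner et al. [2] found the RZF equivalent for $n=1$, and Zhang, Song and Eldar [3] proved a central limit theorem in a centralized setting. For distributed estimates, the strongest result I know is [1, Theorem 2], which extends [4]. It gives almost sure convergence, without a rate, for fixed $n$ and equal groups of antennas whose size tends to infinity. It also assumes an almost sure bound on $\|X_j\|$.

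Optimal precoding at finite SNR is called "fully open" in [1]. Miretti, Björnson and Gesbert [5] later reduced the Pareto boundary of HSINR to a quadratic team problem, whose optimality conditions form an infinite-dimensional linear system. They solved it explicitly for local CSIT and for unidirectional sharing. High-SNR results appear in [6]. I know of no earlier evaluation of the optimum for model (1).

## 2. New results

### RZF

As in [1, 2], define
$$Q_j^o=\Big(\alpha_jI+\frac1M\sum_l\frac{\Theta_l}{1+m_l^j}\Big)^{-1},\qquad m_l^j=\tau(\Theta_lQ_j^o)\ge0,\tag{3}$$
$$V_{ij}^o=\frac1M\sum_l\frac{r_l^{ij}\big(1+r_l^{ij}\tau(\Theta_lV_{ij}^o)\big)}{(1+m_l^i)(1+m_l^j)}\,Q_i^o\Theta_lQ_j^o.\tag{4}$$
Both systems have unique solutions (Section 3, Step 2). Put $\Psi_j^o=\tau(V_{jj}^o)$ and $\nu_j=\mu_j\sqrt{P/\Psi_j^o}$. For a fixed user $k$, put $g_j=\gamma_k^j\tau(\Pi_jQ_j^o\Theta_k)/(1+m_k^j)$ and
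$$\begin{aligned}I_k^o&=\sum_{i,j}\nu_i\nu_j\operatorname{Re}\tau\Big(\big[\Pi_j\Theta_k\Pi_i-2\gamma_k^j\bar g_j\Theta_k\Pi_i+r_k^{ij}g_i\bar g_j\Theta_k\big]V_{ij}^o\Big),\\ \mathrm{SINR}_k^o&=\Big|\sum_j\nu_jg_j\Big|^2\Big/(1+I_k^o).\end{aligned}\tag{5}$$
For real $g_j$ this is the formula of [1]. For complex $\Theta_l$ the $g_j$ need not be real, and the conjugates are needed.

**Theorem 1.** Suppose $\kappa^{-1}\le\alpha_j\le\kappa$, $\mu_j^2P\le\kappa$, $\Psi_j^o\ge\kappa^{-1}$ and $M\ge C$. For every $n\le M$, every partition, every $k$ and $0<\epsilon\le1$, the precoder (2) satisfies
$$\mathbb P\big(|\mathrm{SINR}_k-\mathrm{SINR}_k^o|>\epsilon\big)\le C(M\epsilon^2)^{-4/3},$$
$$\mathbb E\big|\log(1+\mathrm{SINR}_k)-\log(1+\mathrm{SINR}_k^o)\big|\le CM^{-1/2}.$$

By Borel–Cantelli, the almost sure convergence of [1] therefore holds even with one antenna per transmitter. No bound on $\|X_j\|$ is assumed. The lower bound on $\Psi_j^o$ is implicit in [1], which divides by it.

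The scale $M^{-1/2}$ is optimal. Take $n=1$, $K=M$ and perfect Gaussian CSIT. Let $\Theta_1$ be a projection of rank $M/2$, and let $\Theta_l=I-\Theta_1$ for $l>1$. Then $\mathrm{SINR}_1=\mu_1^2P\Psi_1^{-1}(|x_1|^2/(\alpha_1+|x_1|^2))^2$. Here $|x_1|^2$ fluctuates on the scale $M^{-1/2}$, whereas $\Psi_1$ fluctuates by $O(1/M)$, by (10) below.

### All distributed linear precoders

For the remaining results, the $\xi_k$ are circular Gaussian. Let $R_l=(r_l^{ij})_{i,j\ge1}$ and $\Gamma_l=\operatorname{diag}(\gamma_l^j)$. On $\mathbb C^M$, $\Gamma_l$ means $\sum_j\gamma_l^j\Pi_j$. We assume $\Gamma_l\Theta_l\ne0$, since otherwise $\mathrm{HSINR}_l$ is always zero.

Given weights $\lambda_l>0$, define $s_k^*(\lambda)$ by
$$\frac1{1+s_k^*}=\min_{u\text{ distributed}}J_k(u),\qquad J_k(u)=\mathbb E|u|^2+\sum_l\mathbb E\big|\sqrt{\lambda_l}\,x_l^{0*}u-\delta_{lk}\big|^2.\tag{6}$$
The positive Pareto-optimal HSINR vectors at power $P$ are exactly the vectors $s^*(\lambda)$ with $\sum_l\lambda_l=MP$. They are attained by suitably scaling the minimizers $t_k^\star$. This is the duality of [5, Theorem 1], recalled in Section 4.1.

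The symbol $\circ$ denotes the entrywise product. For $S$ of size $n$ and $A$ of size $M$, put $S\circ A=\sum_{i,j}S_{ij}\Pi_iA\Pi_j$. Our equation is for a function $G$ from real $n\times n$ correlation matrices $R$ to positive definite $M\times M$ matrices:
$$\begin{aligned}G(R)&=\Big(I+\frac1M\sum_l\lambda_l\,S_l(R)\circ\Theta_l\Big)^{-1},\\ N_l(R)_{ij}&=\lambda_l\,\tau\big(\Pi_i\,G(R\circ R_l\circ R_l)\,\Pi_j\Theta_l\big),\qquad B_l(R)=\Gamma_l(R\circ R_l)\Gamma_l,\\ D_l(R)&=(I+B_lN_l)^{-1}\Gamma_l^2R,\qquad S_l(R)=R-R\Gamma_l^2N_lD_l.\end{aligned}\tag{7}$$

**Theorem 2.** Let $0<\lambda_l\le\kappa$. Equation (7) has a unique solution, and its fixed-point iteration converges geometrically. Put
$$s_k=\lambda_k\,\tau\big(\Gamma_kG(R_k)\Gamma_k\Theta_k\big).$$
For every $n\le M$, every partition and every $k$,
$$|s_k^*-s_k|\le C/M.$$
Moreover, $t_k^\star$ is within $C/M$ in $L^2$ of an explicit distributed polynomial of degree $O(\log M)$, constructed in Section 4.3.

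For fixed $n$, the same numbers govern the instantaneous SINR used in [1].

**Theorem 3.** In Theorem 2, fix $n$, suppose $s_k\ge\kappa^{-1}$ for all $k$, and put $P=M^{-1}\sum_l\lambda_l$. As $M\to\infty$:

(a) The precoder attaining $s^*(\lambda)$ satisfies $\mathrm{SINR}_k-s_k\to0$ in probability.

(b) For every $\epsilon>0$ and every sequence of distributed precoders,
$$\mathbb P\big(\tau(TT^*)\le P\text{ and }\mathrm{SINR}_k\ge s_k+\epsilon\text{ for all }k\big)\to0.$$

**Corollary 4.** Let $\Theta_k=I$, $R_k=R$, $\Gamma_k=\Gamma$ and $\lambda_k=PM/K$ for all $k$, with $\Gamma$ invertible. Fix $n$, $P$, $K/M$ and the fractions $\tau(\Pi_j)$. Then $s_k=s$ and $\mathrm{SINR}_k^o=\mathrm{SINR}^o$ do not depend on $k$ or $M$. If $\operatorname{rank}R\ge2$, there is $\delta>0$ such that $\mathrm{SINR}^o\le s-\delta$ for all $\alpha_j>0$ and all $\mu_j$ satisfying the power constraint $\sum_j\mu_j^2\tau(\Pi_j)=1$.

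For example, take equal groups, $\gamma^j=\gamma$, and $r^{ij}=r$ for $i\ne j$. Put $a_m=(1+(n-1)r^m)/n$ and $b_m=(1-r^m)/n$. Diagonalizing (7) gives $s=\gamma^2/u_1$, where
$$u_m=\frac KM\Big[1+\frac1P-\frac{\gamma^4a_m^2}{u_{m+2}+\gamma^2a_{m+1}}-\frac{(n-1)\gamma^4b_m^2}{u_{m+2}+\gamma^2b_{m+1}}\Big].\tag{8}$$

All these results concern linear precoding at bounded SNR.

## 3. Proof of Theorem 1

We use the leave-one-out method [7] and three standard inequalities.

- **(I1)** For Hilbert-valued martingale differences and $p\ge2$, Burkholder's inequality gives $\|\sum\Delta_b\|_p^2\le C_p\sum\|\Delta_b\|_p^2$. Hence $\|F-\mathbb EF\|_p^2\le C_p\sum_l\|F-F^{(l)}\|_p^2$ whenever $F^{(l)}$ does not depend on $\xi_l$.
- **(I2)** $\|u^*\xi\|_8\le C|u|$ and $\|\xi^*A\xi-\operatorname{tr}A\|_4\le C\|A\|_F$ [7, Lemma B.26].
- **(I3)** $|\mathbb E[(\xi^*A\xi-\operatorname{tr}A)\,u^*\xi\,\xi^*v]|\le C\|A\||u||v|$. This follows by expansion, since only terms whose indices coincide in pairs survive.

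### Step 1. Concentration

Fix $l$ and suppress it. A prime means that column $l$ of every $X_j$ is set to zero. Put
$$q_j=x^{j*}Q_j'x^j,\qquad \beta_j=(1+q_j)^{-1},\qquad w_j=e_l^T-x^{j*}W_j',$$
$$\beta_{ij}=\beta_i\beta_jw_iw_j^*=\beta_i\beta_j(1+x^{i*}V_{ij}'x^j).$$
The matrices $Q_j$, $W_j$, $V_{ij}$ have norm at most $C$. Since $V_{jj}'\preceq Q_j'$, we have $|w_j|^2\le1+q_j$. Thus $\beta_j|w_j|\le1$ and $|\beta_{ij}|\le1$. The Sherman–Morrison formula gives
$$\begin{aligned}Q_j-Q_j'&=-\beta_jQ_j'x^jx^{j*}Q_j',\qquad W_j-W_j'=\beta_jQ_j'x^jw_j,\\ V_{ij}-V_{ij}'&=\beta_{ij}Q_i'x^ix^{j*}Q_j'-\beta_iQ_i'x^ix^{i*}V_{ij}'-\beta_jV_{ij}'x^jx^{j*}Q_j'.\end{aligned}\tag{9}$$

Let $A$ be $Q_j$ or $V_{ij}$. For deterministic unit vectors $u,v$ and deterministic $\|B\|\le1$,
$$\|u^*(A-A')v\|_4\le\frac CM,\qquad \|u^*(A-\mathbb EA)v\|_4\le\frac C{\sqrt M},\qquad \|\tau(B(A-\mathbb EA))\|_4\le\frac CM.\tag{10}$$
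The first bound follows from (9) and (I2), and the second then follows from (I1).

For the third, $\operatorname{tr}B(A-A')$ is a sum of at most three products of a factor $\beta$ and a quadratic form. By (I2), each factor is within $CM^{-1/2}$ in $L^4$ of a bounded quantity independent of $\xi_l$. Since $|\beta|\le1$, so is the product. Now apply (I1).

### Step 2. Means

Obtain $\tilde\beta$ from $\beta$ by replacing each quadratic form $x^{i*}A'x^j$ with $r_l^{ij}\tau(\Theta_l\mathbb EA)$. For each factor $\beta$ and each $A$ as above, we claim
$$\big\|\mathbb E[\beta\,x^ix^{j*}A']-M^{-1}\tilde\beta\,r_l^{ij}\Theta_l\,\mathbb EA\big\|\le CM^{-2}.\tag{11}$$

Let $\Delta$ range over the deviations of those quadratic forms from their replacements. Then $\beta-\tilde\beta$ is linear in the $\Delta$, with bounded deterministic coefficients, up to $O(\sum|\Delta|^2)$. We have $\|\Delta\|_4\le CM^{-1/2}$ and, by (10), $\|\mathbb E_l\Delta\|_2\le C/M$, where $\mathbb E_l$ integrates out $\xi_l$.

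Put $Y=u^*x^ix^{j*}A'v$, so that $\|Y\|_2\le C/M$. By Hölder's inequality, the quadratic remainder and $\mathbb E_l\Delta$ contribute $O(M^{-2})$ to $\mathbb E(\beta-\tilde\beta)Y$. By (I3), so does $\Delta-\mathbb E_l\Delta$. Finally, $\|\mathbb E(A-A')\|\le C/M$. This proves (11).

We have $\alpha_iW_i=X_i(I-X_i^*W_i)=\sum_l\beta_ix^iw_i$. Together with (9), this gives the exact identities
$$\alpha_jQ_j=I-\sum_l\beta_jx^jx^{j*}Q_j',\qquad \alpha_iV_{ij}=\sum_l\big(\beta_{ij}x^ix^{j*}Q_j'-\beta_ix^ix^{i*}V_{ij}'\big).$$
By (11) and the first identity, $\mathbb EQ_j$ solves (3) up to $O(1/M)$ in norm.

To see that (3) is stable, write it as $m=\Phi(m)$, where $0\le\Phi\le\kappa^2$. If $1+m'\le t(1+m)$ with $t\ge1$, then $\Phi(m')\le t\Phi(m)$. Hence
$$1+\Phi(m')\le(1+\theta(t-1))(1+\Phi(m)),\qquad\theta=\kappa^2/(1+\kappa^2).$$
Applying this in both directions shows that (3) has a unique solution, and that a residual $\delta$ causes an error at most $C\delta$. Therefore $\|\mathbb EQ_j-Q_j^o\|\le C/M$. It also follows that $\|Q_i^o-Q_j^o\|\le C|\alpha_i-\alpha_j|$.

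The second identity now shows that $\mathbb EV_{ij}$ solves (4) up to $O(1/M)$. In the unknowns $v_l=\tau(\Theta_lV_{ij}^o)$, system (4) reads
$$v_l=\sum_sH^{ij}_{ls}\big(r_s^{ij}+(r_s^{ij})^2v_s\big),\qquad H_{ls}^{ij}=\frac{\tau(\Theta_lQ_i^o\Theta_sQ_j^o)}{M(1+m_s^i)(1+m_s^j)}.$$
Cauchy–Schwarz gives $|H_{ls}^{ij}|^2\le H_{ls}^{ii}H_{ls}^{jj}$. Equation (3) gives $\sum_sH_{ls}^{ii}(1+m_s^i)\le m_l^i\le\theta(1+m_l^i)$. So the system is a $\theta$-contraction in the supremum norm with weights $\sqrt{(1+m_l^i)(1+m_l^j)}$. Its solution is unique and bounded, and
$$\|\mathbb EQ_j-Q_j^o\|+\|\mathbb EV_{ij}-V_{ij}^o\|\le C/M.\tag{12}$$

### Step 3. Assembling the blocks

Put $\tilde T=\sum_j\nu_j\Pi_jW_j$, $U=\tilde T\tilde T^*$ and $U^o=\sum_{i,j}\nu_i\nu_j\Pi_iV_{ij}^o\Pi_j$. We show, uniformly in $n$, that
$$\big\|\,\|U\|_F\big\|_4\le C\sqrt M,\qquad\|\tau(\Theta_k(U-U^o))\|_4\le CM^{-1/2},\tag{13}$$
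and that the same holds for $U'$.

Order the transmitters by increasing $\alpha_j$. Summation by parts gives
$$\hat Q:=\sum_j\Pi_jQ_j^o=Q_1^o+\sum_{j\ge2}(\Pi_j+\dots+\Pi_n)(Q_j^o-Q_{j-1}^o),$$
so $\|\hat Q\|\le C$. By (4), $|U^o_{ab}|\le CM^{-1}\sum_l|(\hat Q\Theta_l\hat Q^*)_{ab}|$. Thus $\|U^o\|_F\le C\sqrt M$.

By (10) and (12), each entry of $U-U^o$ or $U'-U^o$ has $L^4$ norm $O(M^{-1/2})$ and mean $O(1/M)$. This proves the first bound in (13). It also gives $\|\mathbb EU-U^o\|_F\le C$, and hence $|\tau(\Theta_k(\mathbb EU-U^o))|\le CM^{-1/2}$.

For the fluctuation, row $a$ of $\tilde T-\tilde T'$ is $\nu_j\beta_j(e_a^*Q_j'x^j)w_j$, where $j=j(a)$. Hence
$$|\operatorname{tr}\Theta_k(U-U')|\le C\sum_a\Big(|e_a^*Q_j'x^j|^2+|e_a^*Q_j'x^j|\,|x^{j*}W_j'\tilde T'^*\Theta_ke_a|\Big).$$
By (I2), the conditional $L^4$ norm of this is at most $C+CM^{-1/2}\|\tilde T'\|_F$. That is at most $C$, because the rows of $\tilde T'$ are bounded. Now (I1) completes the proof of (13).

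### Step 4. The received row

Take $l=k$ and put $\pi_j=x^{0*}\Pi_jQ_j'x^j$. By (9),
$$x^{0*}\tilde T=x^{0*}\tilde T'+\sum_j\nu_j\beta_j\pi_jw_j.\tag{14}$$
We make three replacements in the last sum.

*First, replace $\beta_j$ by $(1+m_k^j)^{-1}$.* Since $\beta_j|w_j|\le1$, the error is at most
$$C|x^0|\Big(\sum_a|e_a^*Q_j'x^j|^2|q_j-m_k^j|^2\Big)^{1/2},\qquad j=j(a).$$
By the Hölder and Minkowski inequalities, the last factor has $L^{8/3}$ norm $O(M^{-1/2})$.

*Second, replace $\pi_j$ by $\mathbb E_k\pi_j$.* Condition on the other users. With $j=j(a)$, write
$$\bar x^0_a=\sum_b\mathsf a_{ab}\bar\xi_b,\qquad\frac{\nu_j\,e_a^*Q_j'x^j}{1+m_k^j}=\sum_c\mathsf b_{ac}\xi_c,\qquad x^{j*}W_j'=\sum_d\bar\xi_d\,\mathsf c_{ad},$$
where $\mathsf c_{ad}$ is row $d$ of a matrix $\mathsf c_a$. Then $\|\mathsf a\|$, $|\mathsf b_a|$ and $\|\mathsf c_a\|$ are $O(M^{-1/2})$, and $\|\mathsf c_a\|_F\le C$.

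The $k$th coordinate of the error is a centered quadratic form with matrix $\mathsf a^T\mathsf b$. Its Frobenius norm is $O(M^{-1/2})$, so (I2) applies. Up to sign, the rest of the error is
$$\sum_{b,c,d}\mathsf t_{bcd}(\bar\xi_b\xi_c-\delta_{bc})\bar\xi_d,\qquad\mathsf t_{bcd}=\sum_a\mathsf a_{ab}\mathsf b_{ac}\mathsf c_{ad}.$$
Split this sum according to which indices coincide, center the factors $|\xi_c|^2$ and $\bar\xi_b^2$, and iterate (I1). Its $L^{8/3}$ norm is at most $C$ times
$$\Big(\sum_{b,c,d}|\mathsf t_{bcd}|^2\Big)^{1/2}+\Big(\sum_b\Big|\sum_c\mathsf t_{bcc}\Big|^2\Big)^{1/2}+\Big(\sum_c\Big|\sum_b\mathbb E[\bar\xi_b^2]\,\mathsf t_{bcb}\Big|^2\Big)^{1/2}+\sum_b|\mathsf t_{bbb}|.$$
The first term is at most $\|\mathsf a\|(\sum_a|\mathsf b_a|^2\|\mathsf c_a\|_F^2)^{1/2}$. Each other term is at most $\sum_a|\mathsf a_a||\mathsf b_a|\|\mathsf c_a\|$. All are $O(M^{-1/2})$.

*Third, replace $Q_j'$ by $Q_j^o$ in $\mathbb E_k\pi_j=\gamma_k^j\tau(\Pi_jQ_j'\Theta_k)$.* By (10) and (12), this changes $\mathbb E_k\pi_j$ by $O(\tau(\Pi_j)M^{-1/2})$ in $L^4$. Since $\|w_j\|_8\le C$, the total error is $O(M^{-1/2})$ in $L^{8/3}$.

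The resulting row has $k$th entry $\sum_j\nu_jg_j$. Its other entries form the vector $M^{-1/2}\xi^*B$, where
$$B=L^{0*}\tilde T'-\sum_j\nu_jg_jL^{j*}W_j'.$$
As $\sum_j|g_j|\le C$, the triangle inequality in the Schatten 4-norm gives $\|BB^*\|_F\le C(\|U'\|_F+\sqrt M)$. By (I2) and (13), $M^{-1}|\xi^*B|^2$ is within $O(M^{-1/2})$ in $L^4$ of $M^{-1}\operatorname{tr}BB^*$.

The latter is the expression for $I_k^o$ in (5), with $V_{ij}'$ in place of $V_{ij}^o$. Restoring $V_{ij}^o$ costs $O(M^{-1/2})$ in $L^4$. For the first term this is (13). For the other two terms, (10) and (12) give the bound
$$CM^{-1/2}\sum_{i,j}\big(\tau(\Pi_i)+|g_i|\big)|g_j|\le CM^{-1/2}.$$
In particular, $-CM^{-1/2}\le I_k^o\le C$.

### Step 5. Normalization and conclusion

By (10) and (12), $\Omega=(\sum_j|\Psi_j-\Psi_j^o|^2)^{1/2}$ satisfies $\|\Omega\|_4\le C\sqrt n/M\le CM^{-1/2}$. Outside an event of probability $O(M^{-2})$, we have $\Omega\le1/(2\kappa)$ and $|x^0|\le C$. There, $|x^{0*}(T-\tilde T)|\le C\Omega$.

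Off the exceptional event, the sum $Y$ of all the errors has $L^{8/3}$ norm $O(M^{-1/2})$. The SINR error is at most $CY$ when $Y\le1$, so Markov's inequality gives the tail bound.

Off the same event, the logarithmic error is always at most $CY$. On that event, use $\mathrm{SINR}_k\le CM^2|x^0|^2$ and Cauchy–Schwarz; the contribution is $O(M^{-1}\log M)$. ∎

## 4. Proof of Theorem 2

### 4.1 Duality

Take distributed vectors $u_k$ with $\|u_k\|_2=1$, and targets $\sigma_k>0$. Put
$$A_{kl}=\mathbb E|x_k^{0*}u_l|^2,\qquad\Delta=\operatorname{diag}\big((1+1/\sigma_k)|\mathbb Ex_k^{0*}u_k|^2\big).$$
Consider the two systems
$$(\Delta-A)p=\mathbf 1,\qquad(\Delta-A^T)\lambda=\mathbf 1.\tag{15}$$
The first says that the columns $\sqrt{p_k}\,u_k$ have HSINR vector $\sigma$. The second says that $\min_{\beta\in\mathbb C}J_k(\beta u_k)=1/(1+\sigma_k)$ for all $k$.

Each has a positive solution exactly when $\Delta$ is invertible and $\Delta^{-1}A$ has spectral radius below $1$. In that case $\sum p_k=\sum\lambda_k$. So $s^*(\lambda)$ is attained with power $\sum\lambda_k/M$, and every positive attainable vector is dominated by some $s^*(\lambda)$ of the same power.

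Finally, suppose a precoder dominates $s^*(\lambda)$ and improves one coordinate. With $\sigma=s^*(\lambda)$, its directions and powers satisfy $(\Delta-A^T)\lambda\le\mathbf 1$ and $(\Delta-A)p\ge\mathbf 1$, the latter strictly in one coordinate. Hence $\sum p_k>\sum\lambda_k$. This proves the description of the Pareto boundary.

From now on, absorb $\sqrt{\lambda_l}$ into $x_l^j$ and $\lambda_l$ into $\Theta_l$. The distributed vectors with finite norm
$$\|u\|_*^2=\mathbb E|u|^2+\mathbb E|X_0^*u|^2$$
form a Hilbert space. The minimizer $t_k^\star$ is characterized by $\langle u,t_k^\star\rangle_*=\mathbb Eu^*x_k^0$ for all $u$. Moreover,
$$J_k(u)=J_k(t_k^\star)+\|u-t_k^\star\|_*^2,\qquad\|t_k^\star\|_*^2=\mathbb Ex_k^{0*}t_k^\star=\frac{s_k^*}{1+s_k^*}.$$
Also $s_k^*\le\mathbb E|x_k^0|^2\le C$.

### 4.2 The fixed point

Suppress $l$. If $0\preceq G\preceq I$ and $U=\sum_ju_j\Pi_j$, then
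$$0\le u^*Nu=\tau(U^*GU\Theta)\le C\max_j|u_j|^2.$$

The form $\mathcal Q(v,y)=v^*Rv-2\operatorname{Re}v^*R\Gamma^2y+y^*By$ is nonnegative. Indeed, it equals $\mathbb E|\sum_j\varphi_j(v_jz^0-\gamma^jy_jz^j)|^2$ for independent centered vectors $\varphi$ and $z$ with covariances $R$ and $(r^{ij})$.

Completing the square gives $v^*Sv=\min_u[\mathcal Q(v,Nu)+u^*Nu]$, attained at $u=Dv$. Consequently,
$$0\preceq D^*ND\preceq S\preceq R,\qquad D^*NBND\preceq4R.\tag{16}$$
The last bound follows from $\mathcal Q(v,NDv)\le v^*Rv$ and the triangle inequality in the representation above.

Write the right side of (7) as $\mathcal F(G)=(I+\Sigma)^{-1}$. By (16) and the Schur product theorem, $0\preceq\Sigma\preceq CI$. So $cI\preceq\mathcal F(G)\preceq I$.

For invertible $N$ we have $v^*Sv=\min_y[\mathcal Q(v,y)+y^*N^{-1}y]$. Thus, if $G\preceq tG'$ everywhere and $t\ge1$, then $S'\preceq tS$; singular $N$ are covered by continuity. It follows that
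$$\mathcal F(G)\preceq\big(1+(1-c)(t-1)\big)\mathcal F(G').$$
This is a contraction of the familiar Thompson-metric type. It gives existence, uniqueness and geometric convergence.

### 4.3 The candidate precoder

Write $x_l^j=M^{-1/2}\Theta_l^{1/2}z_l^j$, where each $Z^j=(z_{lb}^j)$ is a standard complex Gaussian array and $\mathbb Ez_l^iz_l^{j*}=r_l^{ij}I$. Symbols without a transmitter superscript refer to a generic standard array $Z$. For a vector function $g$, put $g^\sharp=\sum_j\Pi_jg(Z^j)$. Then $\|g^\sharp\|_2=\|g\|_2$.

For $d\in\mathbb N^K$, let $\mathcal H_d$ be the space of Wick (Hermite) polynomials homogeneous of degree $d_l$ in $(z_l,\bar z_l)$ for each $l$. These spaces are mutually orthogonal. Put $|d|=\sum_ld_l$. Let $R_d$ be the entrywise product of the powers $R_l^{\circ d_l}$, and put $G_d=G(R_d)$.

We use the following standard facts about the Wick product $\diamond$ [8].

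- **(W1)** The product of a linear form and a Wick polynomial is their Wick product plus the sum of single contractions. Conditional expectation given $Z^i$ respects Wick products and sends $z_l^j$ to $r_l^{ij}z_l^i$. In particular, $\mathbb E[g(Z^j)\mid Z^i]=(R_d)_{ij}\,g(Z^i)$ for $g\in\mathcal H_d$.
- **(W2)** The derivative $\partial_{lb}=\partial/\partial z_{lb}$ is a derivation for $\diamond$ and is adjoint to $z_{lb}\diamond$. The same holds for conjugates. For $g\in\mathcal H_d$, $\sum_b(\|\partial_{lb}g\|_2^2+\|\bar\partial_{lb}g\|_2^2)=d_l\|g\|_2^2$.
- **(W3)** Dually, $\|\sum_{l,b}z_{lb}\diamond g_{lb}\|_2^2\le(m+1)\sum_{l,b}\|g_{lb}\|_2^2$ if the $g_{lb}$ are homogeneous of degree $m$. The same holds with $\bar z_{lb}$. If only one $l$ occurs, $m$ may be taken to be the degree in that user.

Fix $k$. For $d\in e_k+2\mathbb N^K$, define $\mathbb C^M$-valued polynomials $f_d\in\mathcal H_d$ and $\mathbb C^n$-valued polynomials $y^{l,d},\psi^{l,d}$ recursively:
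$$\begin{aligned}f_{e_k}&=G(R_k)\Gamma_kx_k,\qquad y_j^{l,d}=x_l^*\diamond\Pi_jf_d,\qquad\psi^{l,d}=D_l(R_d)\,y^{l,d},\\ f_d&=-G_d\sum_{l:\,d_l\ge2}\ \sum_i\Pi_ix_l\diamond\psi_i^{l,d-2e_l}\qquad(|d|\ge3).\end{aligned}\tag{17}$$
For odd $h$, put $F_h=\sum_{|d|\le h}f_d^\sharp$. This vector is distributed. Our candidate for $t_k^\star$ is $F_h/(1+s_k)$.

The construction is guided by the Fock-space picture in Voiculescu's free probability, in which only the contraction with the leftmost factor survives. We now bound all other contractions.

### 4.4 Estimates

When superscripts $l,d$ are suppressed, $R$ means $R_d$, and $N,B,D,S$ are the matrices of user $l$ evaluated at $R_d$.

For an $n\times n$ matrix $A\succeq0$, decomposing $A$ into rank-one terms and applying (W3) gives
$$\mathbb E\,y^*Ay\le\frac{1+d_l}M\,\mathbb E\,f_d^*(A\circ\Theta_l)f_d.\tag{18}$$

Since $D=\Gamma^2R-BND$, we can factor $\psi=\Xi\phi$, where
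$$\Xi=\big[\Gamma^2R^{1/2},\,-BN^{1/2}\big],\qquad\phi=\big(R^{1/2}y,\;N^{1/2}Dy\big).$$
The rows of $\Xi$ have length at most $C$, because $|B_{ij}|\le1$ implies $(BNB)_{ii}\le C$. This is what makes the estimates uniform in $n$. Put $\mathcal A_m=\sum_{|d|=m}\|f_d\|_2^2$. By (16) and (18),
$$\sum_l\sum_{|d|=m}\|\phi^{l,d}\|_2^2\le Cm\,\mathcal A_m.\tag{19}$$

Let $\operatorname{div}_lg=M^{-1/2}\sum_b\partial_{lb}(\Theta_l^{1/2}g)_b$. This is the adjoint of $\varphi\mapsto x_l\diamond\varphi$.

**Lemma 5.** For $|d|\ge3$,
$$\operatorname{div}_l(\Pi_jf_d)=-(N\psi)_j^{l,d-2e_l}+\varepsilon_j^{l,d},\tag{20}$$
where the first term is omitted if $d_l<2$. There are numbers $\omega^{l,d}$ such that, for all $A\succeq0$,
$$\mathbb E\,(\varepsilon^{l,d})^*A\,\varepsilon^{l,d}\le\omega^{l,d}\max_jA_{jj},\qquad\sum_l\sum_{|d|=m+2}\omega^{l,d}\le\frac{Cm^3}{M^2}\mathcal A_m.\tag{21}$$

*Proof.* Differentiating the displayed factor $x_l$ in the last line of (17) gives the first term of (20). In the remaining terms the derivative falls on $\psi$.

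Put $\Xi_s=\sum_i\Xi_{is}\Pi_i$, $U=\sum_ju_j\Pi_j$ and $\nabla_l=(\partial_{lb})_b$. Then
$$\sum_ju_j\varepsilon_j^{l,d}=-M^{-1/2}\sum_{l',s}\big[(\nabla_l\phi_s)^T\Theta_l^{1/2}UG_d\,\Xi_s\big]\diamond x_{l'},$$
where $\phi$ and $\Xi$ have superscripts $l',d-2e_{l'}$.

For any row vectors $v_s$, coordinatewise Cauchy–Schwarz gives $|\sum_sv_s\Xi_s|^2\le C\sum_s|v_s|^2$. Hence (W3) yields $\|\sum_ju_j\varepsilon_j\|_2^2\le\sum_j|u_j|^2\omega_j$, where
$$\omega_j=C|d|M^{-2}\sum_{l',s}\big\|(\nabla_l\phi_s)^T\Theta_l^{1/2}\Pi_j\big\|_2^2.$$
Set $\omega^{l,d}=\sum_j\omega_j$. Decomposing $A$ into rank-one terms gives the first bound in (21). Summing with (W2) and (19) gives the second. ∎

**Lemma 6.** If $M\ge C$ and $m\le M^{1/3}$, then $\mathcal A_m\le Ce^{-cm}$.

*Proof.* Put $\mathcal B_m=\sum_{|d|=m}\mathbb Ef_d^*G_d^{-1}f_d$, so that $\mathcal A_m\le\mathcal B_m\le C\mathcal A_m$ and $\mathcal B_1\le C$. By (17), adjointness and (20),
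$$\mathcal B_{m+2}=\sum_l\sum_{|d|=m}\mathbb E\big[\psi^*N\psi-(\varepsilon^{l,d+2e_l})^*\Xi\phi\big].$$
By (16), $\psi^*N\psi\le y^*Sy$. Also $M^{-1}\sum_lS_l\circ\Theta_l=G_d^{-1}-I$. So (18) bounds the sum of the first terms by $\mathcal B_m-\mathcal A_m+Cm\mathcal A_m/M$.

For the second terms, use Cauchy–Schwarz, (19), and (21) with $A=\Xi\Xi^*$. Their sum has modulus at most $Cm^2\mathcal A_m/M$. Therefore
$$\mathcal B_{m+2}\le\mathcal B_m-\tfrac12\mathcal A_m\le(1-c)\mathcal B_m.\qquad∎$$

### 4.5 The normal equations

Theorem 2's error bounds are trivial for bounded $M$. Let $M\ge C$ and $h+2\le M^{1/3}$. By (W1),
$$x_l^{0*}f_d^\sharp=x_l^{0*}\diamond f_d^\sharp+\sum_j\gamma_l^j(\operatorname{div}_l\Pi_jf_d)(Z^j).$$
For $d=e_k$, the last sum is $s_k\delta_{lk}$. Hence (20) gives
$$x_l^{0*}F_h=s_k\delta_{lk}+\sum_{|d|\le h}v^{l,d}+\eta_l,\qquad v^{l,d}=x_l^{0*}\diamond f_d^\sharp-\sum_j\gamma_l^j(N\psi)_j^{l,d}(Z^j).\tag{22}$$
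Here $\eta_l=\eta_l'+\eta_l''$, with
$$\eta_l'=\sum_{3\le|d|\le h}\sum_j\gamma_l^j\varepsilon_j^{l,d}(Z^j),\qquad\eta_l''=\sum_{|d|=h}\sum_j\gamma_l^j(N\psi)_j^{l,d}(Z^j).$$

In each of these sums, terms with different $d$ are orthogonal. By (W1), the inner sum in $\eta_l'$ has squared norm $\mathbb E\,\varepsilon^*\Gamma R_{d-e_l}\Gamma\varepsilon$, and it vanishes if $d_l=0$. The inner sum in $\eta_l''$ has squared norm $\mathbb E\,\psi^*NBN\psi$. Thus (W3), (16), (18), (21) and Lemma 6 give
$$\sum_l\|\eta_l'\|_2^2\le\frac C{M^2},\qquad\|\eta_l''\|_2^2\le\frac{Ce^{-ch}}M,\qquad\|v^{l,d}\|_2^2\le\frac{C|d|}M\|f_d\|_2^2.\tag{23}$$

Let $\mathcal Ew=\sum_i\mathbb E[\Pi_iw\mid Z^i]$. We claim that
$$\mathcal E(x_l^0v^{l,d})=\Big[\sum_i\Pi_ix_l\diamond\psi_i+\frac1M(S\circ\Theta_l)f_d+\zeta^{l,d}\Big]^\sharp,\tag{24}$$
with a small remainder $\zeta^{l,d}\in\mathcal H_d$. By (W1), there are three contributions.

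1. *No contraction.* Block $i$ is $\Pi_ix_l\diamond(\Gamma^2Ry-BN\psi)_i$. This equals $\Pi_ix_l\diamond\psi_i$ by the definition of $D$.
2. *Contraction with the leading factor $x_l^*$ in $v^{l,d}$.* The coefficient of $M^{-1}\Pi_i\Theta_l\Pi_jf_d$ is $(R-R\Gamma^2ND)_{ij}=S_{ij}$.
3. *Contraction inside $f_d$.* This is zero if $d_l=0$. Otherwise it is
$$\zeta^{l,d}=M^{-1/2}\sum_{i,j,b}\tilde S_{ij}\,\Pi_i\Theta_l^{1/2}e_b\;\big(x_l^*\diamond\Pi_j\bar\partial_{lb}f_d\big),\qquad\tilde S=\Gamma R_{d-e_l}\Gamma-(R-S).$$

By (16), $|\tilde S_{ij}|\le2$. So entrywise multiplication by $\tilde S$ at most doubles Frobenius norms. Then (W3) and (W2) give
$$\Big\|\sum_l\zeta^{l,d}\Big\|_2^2\le\frac{C|d|}{M^2}\sum_{l,b}\|\bar\partial_{lb}f_d\|_2^2\le\frac{C|d|^2}{M^2}\|f_d\|_2^2.$$

Now sum (24) over $l$ and $|d|\le h$. By (17), the first terms add up to $-\sum_{3\le|d|\le h+2}G_d^{-1}f_d$. By (7), the second terms add up to $\sum_{|d|\le h}(G_d^{-1}-I)f_d$. Since $(G_{e_k}^{-1}f_{e_k})^\sharp=\mathcal Ex_k^0$, the sums telescope:
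$$F_h+\mathcal E\sum_lx_l^0\big(x_l^{0*}F_h-\eta_l\big)=(1+s_k)\,\mathcal Ex_k^0+\chi^\sharp,\tag{25}$$
where
$$\chi=\sum_{|d|\le h}\sum_l\zeta^{l,d}-\sum_{|d|=h+2}G_d^{-1}f_d.$$

Put $\delta_h=M^{-1}+e^{-ch}$. Lemma 6 and (23) give $\|\chi\|_2+\|\eta\|_2\le C\delta_h$. Testing (25) against an arbitrary distributed $u$ yields
$$|\langle u,F_h-(1+s_k)t_k^\star\rangle_*|=|\mathbb Eu^*\chi^\sharp+\mathbb Eu^*X_0\eta|\le C\delta_h\|u\|_*.$$
Therefore
$$\big\|t_k^\star-F_h/(1+s_k)\big\|_*\le C\delta_h.\tag{26}$$

Choose $h$ of order $\log M$, so that $\delta_h\le2/M$. Only the degree-one term contributes to $\mathbb Ex_k^{0*}F_h$, which therefore equals $s_k$. Hence
$$\Big|\frac{s_k^*}{1+s_k^*}-\frac{s_k}{1+s_k}\Big|\le\frac CM.$$
Both $s_k$ and $s_k^*$ are bounded, so Theorem 2 follows. ∎

## 5. Proof of Theorem 3

A *chain* is an expression of bounded length $p$ of the form
$$\sum_{l_1,\dots,l_p}x_k^*A_0\,x_{l_1}x_{l_1}^*A_1\cdots x_{l_p}x_{l_p}^*A_p\,x_k.$$
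The $A_i$ are deterministic matrices of bounded norm and may depend on the indices. Each $x$ may carry any superscript from a Gaussian family of type (1). Disjoint groups of factors may be Wick ordered.

**Lemma 7.** A chain $Y$ satisfies $\|Y-\mathbb EY\|_q=O(M^{-1/2})$ for each fixed $q$.

*Proof.* By Wick's formula, $\operatorname{Var}Y$ is a sum over pairings that connect $Y$ and $\bar Y$. Wick ordering only removes pairings. Each pairing gives a power of $M^{-1}$ times a product of traces of bounded matrices.

Its modulus is therefore at most a constant times its value in a comparison model: all $A_i$ and $\Theta_l$ equal $I$, all superscripts agree, and nothing is Wick ordered. In that model the terms are nonnegative and add up to $\operatorname{Var}\,((X^*X)^{p+1})_{kk}$. This is $O(1/M)$ by the Gaussian Poincaré inequality, because $\|X\|$ has bounded moments.

Higher moments follow from hypercontractivity: all $L^q$ norms of Gaussian polynomials of bounded degree are comparable [8]. ∎

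For fixed $n$ and $h$, the entries of $D$ are bounded, by the factorization in Section 4.4. Unrolling (17) and (22) then shows that each inner product used below is a constant plus boundedly many chains.

**Part (a).** The bound $s_l\ge\kappa^{-1}$ implies $\lambda_l\ge c$ and, for large $M$, $\|t_l^\star\|_2\ge c$. So the rescalings of Section 4.1 affect only constants.

Let $t_l^{(h)}$ be the candidate for user $l$. Apply (22), (23) and (26), both at depth $h$ and at depth of order $\log M$. For $k\ne l$ they give
$$\|x_k^{0*}t_l^\star\|_2^2\le C/M,\qquad\|x_k^{0*}(t_l^\star-t_l^{(h)})\|_2^2\le C\big(M^{-2}+e^{-ch}/M\big).$$
In (15), it follows that $p_k(\Delta_{kk}-A_{kk})\le C$, while $\lambda_k(\Delta_{kk}-A_{kk})\ge1$. Thus $p_k\le C$.

Replacing each $t_l^\star$ by $t_l^{(h)}$ therefore changes the row $x_k^{0*}T$ by $O(M^{-1/2}+e^{-ch})$ in $L^2$. After this replacement, its $k$th entry and its squared length concentrate, by Lemma 7. Let $M\to\infty$ and then $h\to\infty$. We obtain $\mathrm{SINR}_k-\mathrm{HSINR}_k\to0$ in probability, and Theorem 2 gives (a).

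**Part (b).** Put $\sigma_k=s_k+\epsilon$. On the event in question, in the original scaling,
$$(1+1/\sigma_k)|x_k^{0*}t_k|^2\ge1+|x_k^{0*}T|^2\quad\text{for all }k.$$
Multiply by $\lambda_k$, sum over $k$, and use $\sum\lambda_k\ge\sum|t_k|^2$. In the rescaled variables, some $k$ must satisfy
$$|x_k^{0*}t_k|^2\ge\frac{\sigma_k}{1+\sigma_k}\big(|t_k|^2+|X_0^*t_k|^2\big)>0.\tag{27}$$
It suffices to show that (27) has probability $O(M^{-2})$ for each $k$.

Put $t=F_h/(1+s_k)$, $v=X_0^*t-\eta/(1+s_k)$ and $w=x_k^0-t-X_0v$. By (25), $\|\mathcal Ew\|_2\le C\delta_h$. Let $u_j=\Pi_jt_k/|\Pi_jt_k|$, with $0/0=0$. This vector is $Z^j$-measurable. Cauchy–Schwarz gives
$$\frac{|x_k^{0*}t_k|}{(|t_k|^2+|X_0^*t_k|^2)^{1/2}}\le(|t|^2+|v|^2)^{1/2}+\sum_j|u_j^*w|.\tag{28}$$
By (26), $|t|^2+|v|^2$ has mean $s_k/(1+s_k)+O(\delta_h)$. It concentrates by Lemma 7.

Fix $j$, and let $w'$ be a conditionally independent copy of $w$ given $Z^j$. Lemma 7 applies to $Y=w^*\Pi_jw'$. Its conditional mean is $|\Pi_j\mathcal Ew|^2$, which therefore concentrates around a number of size $O(\delta_h^2)$.

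Put $w_0=\Pi_j(w-\mathcal Ew)$. Centering $Y$ in each of the two copies gives $w_0^*w_0'$, so $\|w_0^*w_0'\|_q=O(M^{-1/2})$. The conditional covariance $\Sigma$ of $w_0$ satisfies
$$\|\Sigma\|_F^2=\mathbb E\big[|w_0^*w_0'|^2\mid Z^j\big].$$
Given $Z^j$, the variable $u_j^*w_0$ is a Gaussian polynomial of bounded degree with second moment at most $\|\Sigma\|_F$. Hence $\|u_j^*w_0\|_q=O(M^{-1/4})$ for every $q$, uniformly in the precoder.

By Markov's inequality, with probability $1-O(M^{-2})$ the right side of (28) is at most
$$\sqrt{s_k/(1+s_k)}+Cn\delta_h+o(1).$$
For a sufficiently large fixed $h$, this excludes (27). ∎

## 6. Proof of Corollary 4

In this setting $Q_j^o$ and $V_{ij}^o$ are scalar matrices, and $G(R)$ is scalar on each block. The equations for these scalars do not involve $M$.

Fix $\alpha_j$ and $\mu_j$, and let $u$ be column $k$ of $\tilde T$. By (12) and the symmetry of the users, $\mathbb E|u|^2\to PM/K$. Symmetry also gives $\mathbb E|X_0^*u|^2=\mathbb E|x_k^{0*}\tilde T|^2$. All the errors in Section 3, Step 4 tend to zero in $L^2$. Hence $\min_\beta J_k(\beta u)\to1/(1+\mathrm{SINR}^o)$, and
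$$\frac1{1+\mathrm{SINR}^o}-\frac1{1+s}\ \ge\ \liminf_{M\to\infty}\ \min_\beta\|\beta u-t_k^\star\|_2^2.\tag{29}$$

In coordinate $a$, consider the monomials $x_{la}\bar x_{lb}x_{kb}$ with $l\ne k$ and $b\ne a$, evaluated at $Z^{j(a)}$. They are orthogonal and have a common squared norm of order $M^{-3}$.

RZF commutes with permutations of the antennas. So in the orthogonal expansion of $\beta u_a$, their coefficients do not depend on $b$.

By (17), their coefficients in $(F_h)_a$, for $h\ge3$, are $\Lambda_{j(a)j(b)}$, where
$$\Lambda=-G(R^{\circ3})\,D(R)\,G(R)\,\Gamma$$
and block-scalar matrices are viewed as diagonal $n\times n$ matrices. The matrix $\Lambda$ does not depend on $M$, and it has the same rank as $R$. This rank is at least two, so some row of $\Lambda$ is nonconstant.

Each pair of blocks contributes order $M^3$ triples $(a,b,l)$. Bessel's inequality and (26) therefore bound the right side of (29) below by a positive constant independent of the $\alpha_j$ and $\mu_j$. ∎
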